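\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\omg}{\omega}
\newcommand{\nrm}[1]{\Vert#1\Vert}

\begin{document}

\title{On the infinite-dimensional limit of axisymmetric Euler flows without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study axisymmetric, swirl-free Euler flows in $\R^d$ with a fixed smooth initial vorticity as $d\to\infty$. Miller derived a formal limit of this problem, which is a family of Burgers equations. Our first main result justifies the limit, with rate $1/d$, on every closed time interval before the first shock. The remaining results describe anti-parallel flows at later times. Once a shock has formed on the plane of symmetry, the vorticity has reached size at least $cd$. It becomes exponentially large in $d$ within a time independent of $d$, and for data elongated along the axis this time is arbitrarily close, in ratio, to the time at which that shock forms.
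\end{abstract}

\section{Introduction}

The velocity $u$ and the pressure $p$ of an ideal fluid in $\R^d$ obey the Euler equations
\begin{equation}\label{euler}
\rd_tu+u\cdot\nb u+\nb p=0,\qquad \nb\cdot u=0,\qquad u|_{t=0}=u_0 .
\end{equation}
Incompressibility is a single constraint on $d$ unknowns. It is therefore expected that the pressure loses its influence when $d$ is large, and that the fluid then behaves like a solution of the Burgers equation; see the discussion in \cite{DE}. For axisymmetric flows, Miller \cite{M} identified a formal limiting equation and showed that it forms shocks. He also pointed out that the limit is highly singular, and its relation to the finite-dimensional dynamics was left open.

Our aim is to prove that the limit is valid until the first shock, and to find out what the shock means for the Euler flow in a large but finite dimension.

\subsection{The system for axisymmetric solutions and its formal limit}

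Write $x=(x',z)\in\R^{d-1}\times\R$, $r=|x'|$ and $k=d-2$. Throughout, $d\ge6$. A swirl-free axisymmetric flow has the form $u=u^r(t,r,z)e_r+u^z(t,r,z)e_z$ with
\begin{equation}\label{div}
\rd_ru^r+k\frac{u^r}{r}+\rd_zu^z=0 .
\end{equation}
Its scalar vorticity $\omg=\rd_ru^z-\rd_zu^r$ satisfies
\begin{equation}\label{vort}
\rd_t\omg+u^r\rd_r\omg+u^z\rd_z\omg=k\frac{u^r}{r}\omg,\qquad\text{that is,}\qquad \rd_t\omg+\rd_r(u^r\omg)+\rd_z(u^z\omg)=0 .
\end{equation}
Thus $\omg/r^k$ is constant along trajectories, and the measure $\omg\,drdz$ is carried by the flow.

We call $\omg_0$ \emph{admissible} if $\omg_0=rg_0$, where $g_0\in C_c^\infty(\R^2)$ is even in $r$ and not identically zero. In each dimension such a function is the vorticity of a unique divergence-free $u_0\in\bigcap_mH^m(\R^d)$. The corresponding solution of \eqref{euler} is smooth on a maximal interval $[0,T_d)$. If $T_d<\infty$, then $\int_0^{T_d}\nrm{\omg(t)}_{L^\infty}dt=\infty$ by the Beale--Kato--Majda criterion \cite{BKM,KP}.

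The formal limit found in \cite{M} is $u^r=0$, $u^z=\phi$, $\omg=\rd_r\phi$, where
\begin{equation}\label{burgers}
\rd_t\phi+\phi\,\rd_z\phi=0,\qquad \phi|_{t=0}=\phi_0(r,z):=-\int_r^\infty\omg_0(\rho,z)\,d\rho .
\end{equation}
Here $r$ is only a parameter. The solution is smooth until the \emph{shock time}
\[
T_*:=\Big(\max_{r,z}\,(-\rd_z\phi_0)\Big)^{-1}\in(0,\infty),
\]
at which $\nrm{\rd_z\phi}_{L^\infty}$ blows up.

\subsection{Main results}

The first theorem needs no condition on the sign, the parity in $z$ or the size of the data. Norms are taken over the half-plane $\{r>0\}$.

\begin{thm}\label{thm1}
Let $\omg_0$ be admissible and $0<T<T_*$. There are $d_0$ and $C$, depending only on $\omg_0$ and $T$, such that for $d\ge d_0$ we have $T_d>T$ and
\[
\sup_{0\le t\le T}\Big(\nrm{\omg-\rd_r\phi}_{L^\infty}+\nrm{u^z-\phi}_{W^{1,\infty}}+\nrm{u^r}_{W^{1,\infty}}+\Big\Vert k\frac{u^r}{r}+\rd_z\phi\Big\Vert_{L^\infty}\Big)\le\frac Cd .
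\]
\end{thm}

\begin{rmk}
In particular $\liminf_{d\to\infty}T_d\ge T_*$. The theorem also gives $\sup_{t<\min\{T_*,T_d\}}\nrm{\rd_zu^z(t)}_{L^\infty}\to\infty$. Hence the Lipschitz norm of the velocity stays bounded on $[0,T]$ as $d\to\infty$ if and only if $T<T_*$.
\end{rmk}

To go past the shock time, let $\Pi=\{r>0,\ z>0\}$. We call an admissible $\omg_0$ \emph{anti-parallel} if it is odd in $z$ and nonnegative in $\Pi$. The flow preserves this property. We set
\[
\Gamma=\iint_\Pi\omg\,drdz,\qquad I(t)=\iint_\Pi r\,\omg\,drdz,\qquad Z(t)=\iint_\Pi z\,\omg\,drdz .
\]
The circulation $\Gamma$ is conserved. We also write $I_0=I(0)$, $Z_0=Z(0)$ and $c_0=I_0/\iint_{\Pi\cap\{\omg_0>0\}}r\,drdz$. None of these numbers depends on $d$.

\begin{thm}\label{thm2}
There is an absolute constant $c>0$ such that, for every anti-parallel $\omg_0$, every $d\ge6$ and every $t<T_d$,
\[
\nrm{\omg(t)}_{L^\infty}\ge c_0\bigg(\frac{(c\sqrt{\Gamma^3t}-4Z_0)_+}{I_0}\bigg)^{d-2}.
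\]
\end{thm}

So from a time independent of $d$ onward, the vorticity is at least $c_02^{d-2}$ for as long as the solution exists. The last theorem ties the onset of growth to the shock. Define
\[
T_\sharp:=\inf_{y>0}\ \frac{y^2}{2\iint_{\Pi\cap\{z<y\}}\omg_0\,drdz},\qquad
M_d(T):=\sup_{0\le t<\min\{T,T_d\}}\nrm{\omg(t)}_{L^\infty}.
\]
By the Hopf--Lax formula, $T_\sharp$ is the time at which the entropy solution of \eqref{burgers} first has a shock on the plane $z=0$. We only use the definition above.

\begin{thm}\label{thm3}
Let $\omg_0$ be anti-parallel and $T>T_\sharp$. There is $c>0$, depending only on $\omg_0$ and $T$, such that the following hold.
\begin{enumerate}
\item[(i)] $M_d(T)\ge cd$ for all large $d$.
\item[(ii)] For each $L\ge1/c$, the solution with initial vorticity $\omg_0(r,z/L)$ satisfies
\[
M_d(LT)\ge(cL)^{d-2}\qquad\text{for all }d\ge d_0(\omg_0,T,L).
\]
\end{enumerate}
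\end{thm}

\begin{rmk}[Sharp transition at the shock time]
Since $\iint_{\Pi\cap\{z<y\}}\omg_0=-\int_0^y\phi_0(0,z)\,dz\le y^2/(2T_*)$, we always have $T_\sharp\ge T_*$. Suppose that $-\rd_z\phi_0$ attains its maximum on $\{z=0\}$. Since $\rd_z\omg_0(r,0)\ge0$, it does so at the origin, and letting $y\to0$ gives $T_\sharp=T_*$. Examples are $\omg_0=a(r)b(z)$ with $a\ge0$ for $r>0$ and $b'(0)=\max b'$.

For such data, $M_d(T)$ stays bounded as $d\to\infty$ if $T<T_*$ and diverges if $T>T_*$. The datum $\omg_0(r,z/L)$ has shock time $LT_*$. Given $\delta>0$ and $L$ large, its vorticity is bounded uniformly in large $d$ up to time $(1-\delta)LT_*$, and has been exponentially large in $d$ by time $(1+\delta)LT_*$.
\end{rmk}

\begin{rmk}
We do not prove blow-up in any fixed dimension. We also do not know whether the bound in Theorem \ref{thm3}(i) can be made exponential for every $T>T_\sharp$ without elongating the data.
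\end{rmk}

\subsection{Key ideas}

\noindent\textbf{Stability in an anisotropic norm.} The energy of the difference of two flows carries the weight $r^k$, so it sees only the outer edge of the support. Direct estimates on \eqref{vort} lose a power of $k$ in the growth rate because of the stretching term. We instead measure a perturbation $v$ of the velocity by
\[
\iint\big(k|v^r|^2+|v^z|^2\big)\,r^2\,drdz .
\]
The pressure no longer drops out of the energy estimate. However, after using \eqref{div}, its linearized source depends only on $v^r$, up to terms of size $1/k$. Two multiplier identities then bound the pressure with exactly the required powers of $k$. All remaining losses are polynomial in $k$, and they are absorbed by an approximate solution of high order. This last device is standard; see for instance \cite{G}.

\medskip
\noindent\textbf{A monotonicity formula independent of the dimension.} For anti-parallel flows $Z$ decreases, while $I'$ contains a term of indefinite sign with a factor $k$. We show that this term is at most $2|Z'|$ in size. The proof uses only the convexity of the angular integral in the Biot--Savart kernel. Hence $I-3Z$ increases, at a rate bounded below in terms of the circulation near the origin. Since $\omg/r^k$ is transported, an increase of $I$ by a fixed factor makes $\omg$ exponentially large in $k$.

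\medskip
\noindent\textbf{Detecting the shock.} Theorem \ref{thm1} says nothing after $T_*$. To reach later times we test \eqref{vort} against a step that moves toward the plane $z=0$ at constant speed. Unless the vorticity is already very large, this gives one half of the Hopf--Lax formula up to an error $O(1/k)$. It forces a definite amount of circulation to arrive at the plane after time $T_\sharp$.

\subsection{Literature review}

\subsubsection{Euler flows in high dimensions}

Global regularity of swirl-free axisymmetric flows is known, under conditions on the data, for $d=4$ \cite{CJL} and for $d\le6$ \cite{LJ,SWZ}. Miller--Tsai \cite{MT} gave a conditional blow-up criterion which becomes easier to meet as $d$ grows. Singularities from data of limited regularity are constructed in \cite{SWZZ} and, for bi-rotational flows, in \cite{Y}. Blow-up from smooth data in three dimensions, outside the class studied here, is reported in \cite{O,ABC}.

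The limit $d\to\infty$ was considered by Drivas--Elgindi \cite{DE} for a family of exactly pressureless flows on the torus, whose gradients approach a blow-up as $d$ grows. The closest work to ours is \cite{M}, where \eqref{burgers} is derived and \eqref{vort} is rewritten as a singular perturbation of it. To our knowledge, convergence had not been proved, even for a short time.

\subsubsection{Anti-parallel flows}

Moment methods for odd, one-signed vorticity go back to Iftimie--Sideris--Gamblin \cite{ISG}, who symmetrized the Biot--Savart kernel in the plane. Choi--Jeong \cite{CJ} proved the monotonicity of $Z$ and of the second radial moment for $d=3$, and deduced vorticity growth. Gustafson--Miller--Tsai \cite{GMT} extended this to all $d$. For $d=3$, Egamberganov--Yao \cite{EY} expressed the derivatives of the moments through the velocity and bounded them below using the circulation. We follow that approach in Section \ref{sec:mono}. Cao--Fan--Qin \cite{CFQ} used monotone mixed moments to obtain faster growth for $d=3$, and patches with the optimal rate $t^{4/3}$ are constructed in \cite{DJMW}.

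These works let $t\to\infty$ in a fixed dimension. The point of Theorem \ref{thm2} is its dependence on $d$ at a fixed time, and we do not claim that its power of $t$ is optimal.

\subsection{Outline of the paper}

Section \ref{sec:pre} introduces the stream function and proves two elliptic estimates with explicit dependence on $d$. Theorem \ref{thm1} is proved in Section \ref{sec:conv}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec:growth}. The Appendix collects some identities.

\section{Preliminaries}\label{sec:pre}

Constants, including those implied by $\lesssim$, never depend on $d$. Double integrals are taken with respect to $drdz$.

\subsection{The stream function}

Regard $g=\omg/r$ as an axisymmetric function on $\R^{d+2}$, and let $f$ be its Newtonian potential:
\begin{equation}\label{poisson}
-\Big(\rd_r^2+\frac{k+2}{r}\rd_r+\rd_z^2\Big)f=g .
\end{equation}
Then
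\begin{equation}\label{BS}
u^r=r\rd_zf,\qquad u^z=-(k+1)f-r\rd_rf ,
\end{equation}
as one checks by computing the divergence and the curl. The vorticity equation becomes
\begin{equation}\label{geq}
\rd_tg+u^r\rd_rg+u^z\rd_zg=(k-1)(\rd_zf)\,g .
\end{equation}
For $t<T_d$ the function $g$ is smooth, even in $r$ and compactly supported. Hence $\nb^jf=O(|x|^{-d-j})$ at infinity, and likewise for $\rd_tf$. This justifies the integrations by parts below.

\subsection{Elliptic estimates}

\begin{lem}\label{lem:heat}
Let $n\ge4$, and let $h$ be a compactly supported function on $\R^n$ which vanishes unless $|x_1|,\dots,|x_4|\le R$. Suppose that $\nrm h_{L^\infty}+\nrm{\nb h}_{L^\infty}\le\Lambda$. Then $\psi=(-\Delta)^{-1}h$ satisfies
\[
|\psi|+|\rd_e\psi|+|\rd_e\rd_{e'}\psi|\le C(R,\Lambda)\nrm h_{L^\infty}^{1/2}
\]
for all unit vectors $e,e'$. The constant does not depend on $n$.
\end{lem}

\begin{proof}
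Let $\alpha=\nrm h_{L^\infty}$ and write $\psi=\int_0^\infty e^{\tau\Delta}h\,d\tau$. The heat kernel is a product of one-dimensional kernels. Hence $\nrm{e^{\tau\Delta}h}_{L^\infty}\lesssim\alpha\min\{1,\tau^{-2}\}$, and $\rd_ee^{\tau\Delta}$ has norm at most $\tau^{-1/2}$ on $L^\infty$. For $\tau\ge1$ all three integrands are $O(\alpha\tau^{-2})$. For $\tau\le1$ the first two are $O(\alpha\tau^{-1/2})$, and the third is bounded by a multiple of $\min\{\alpha\tau^{-1},\Lambda\tau^{-1/2}\}\le(\alpha\Lambda)^{1/2}\tau^{-3/4}$.
\end{proof}

In the rest of this section and in Section \ref{sec:conv}, double integrals are over $\{r>0\}$ and
\[
\nrm h^2:=\iint|h|^2r^2 .
\]

\begin{lem}\label{lem:pressure}
Let $A^r,A^z,h\in C_c^\infty(\R^2)$, with $A^r$ odd and $A^z,h$ even in $r$. Let $q$ be the decaying axisymmetric solution on $\R^d$ of
\[
\Delta q=\Big(\rd_r^2+\frac kr\rd_r+\rd_z^2\Big)q=\rd_rA^r+\rd_zA^z+h .
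\]
Then
\[
\nrm{\rd_rq}\lesssim\nrm A+k^{-1}\nrm{rh},\qquad\nrm{\rd_zq}\lesssim\nrm A+k^{-1/2}\nrm{rh}.
\]
\end{lem}

\begin{proof}
By linearity we may treat $A$ and $h$ separately. In both cases $\nb^jq=O(|x|^{2-d-j})$. If $h=0$, we multiply by $-r^2q$ and integrate to get
\[
\nrm{\nb q}^2+\frac{k-2}2\iint q^2=\iint\big(r^2A\cdot\nb q+2rA^rq\big)\le\nrm A\Big(\nrm{\nb q}+2\Big(\iint q^2\Big)^{1/2}\Big).
\]
As $k\ge4$, this gives $\nrm{\nb q}\lesssim\nrm A$. If $A=0$, we multiply by $r^3\rd_rq$ and get
\[
\Big(k-\frac32\Big)\nrm{\rd_rq}^2+\frac32\nrm{\rd_zq}^2=\iint r^3h\,\rd_rq\le\nrm{rh}\,\nrm{\rd_rq}.
\]
This bounds first $\nrm{\rd_rq}$ and then $\nrm{\rd_zq}$.
\end{proof}

\section{Convergence before the shock time}\label{sec:conv}

Fix an admissible $\omg_0$ and $T<T_*$. In this section constants may depend on $\omg_0$ and $T$. Let $D_j=\{|r|,|z|\le jR\}$, with $R$ chosen so that $\omg_0$ is supported in $D_1$.

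\subsection{An approximate solution}

Let $\mathcal S$ be the set of smooth functions on $[0,T]\times\R^2$ which are even in $r$ and supported in $[0,T]\times D_1$. It is an algebra. It is preserved by $\rd_t$, $\rd_z$, $r\rd_r$, $r^{-1}\rd_r$, $\rd_r^2$ and the map $h\mapsto\int_r^\infty\rho h\,d\rho$. The method of characteristics shows that $\phi\in\mathcal S$.

Put $\varepsilon=1/k$ and $\mathcal L=\rd_r^2+2r^{-1}\rd_r+\rd_z^2$. For $F\in\mathcal S$, the stream function $\varepsilon F$ corresponds through \eqref{poisson} and \eqref{BS} to
\begin{equation}\label{UG}
G=-r^{-1}\rd_rF-\varepsilon\mathcal LF,\qquad U^r=\varepsilon r\rd_zF,\qquad U^z=-F-\varepsilon(F+r\rd_rF).
\end{equation}
Its error in \eqref{geq} is
\[
\mathcal N:=\rd_tG+U^r\rd_rG+U^z\rd_zG-(1-\varepsilon)(\rd_zF)G .
\]

\begin{lem}\label{lem:approx}
There are $F_0=-\phi$ and $F_1,\dots,F_{50}\in\mathcal S$, independent of $d$, such that $F=\sum_{j=0}^{50}\varepsilon^jF_j$ satisfies
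\[
\nrm{\mathcal N}_{C^1}+\nrm{G(0)-g_0}_{C^1}\lesssim\varepsilon^{51}.
\]
\end{lem}

\begin{proof}
The error $\mathcal N$ is a polynomial in $\varepsilon$ with coefficients in $\mathcal S$. Its constant term is $-r^{-1}\rd_r(\rd_tF_0-F_0\rd_zF_0)$, which vanishes by \eqref{burgers}. For $1\le j\le50$ the coefficient of $\varepsilon^j$ is
\[
-r^{-1}\rd_r\big(\rd_tF_j+\rd_z(\phi F_j)\big)-S_j ,
\]
where $S_j\in\mathcal S$ depends only on $F_0,\dots,F_{j-1}$. We define $F_j$ by the linear transport problem
\[
\rd_tF_j+\rd_z(\phi F_j)=\int_r^\infty\rho S_j\,d\rho,\qquad F_j(0)=\int_r^\infty\rho\,\mathcal LF_{j-1}(0)\,d\rho .
\]
Since $\phi$, the source and the datum vanish outside $D_1$, we have $F_j\in\mathcal S$. With these choices the coefficients of $\varepsilon^0,\dots,\varepsilon^{50}$ in $\mathcal N$ vanish, and $G(0)=g_0-\varepsilon^{51}\mathcal LF_{50}(0)$.
\end{proof}

The field $U=U^re_r+U^ze_z$ is smooth and divergence-free on $\R^d$, is supported in $D_1$, and satisfies
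\begin{equation}\label{Ubounds}
\nrm{U^z}_{C^2}\lesssim1,\qquad\nrm{U^r}_{C^2}+\nrm{U^r/r}_{C^2}\lesssim k^{-1}.
\end{equation}
The scalar curl of $\rd_tU+U\cdot\nb U$ is $r\mathcal N$. Therefore, for some $P$,
\begin{equation}\label{Ueq}
\rd_tU+U\cdot\nb U+\nb P=E:=-\Big(\int_r^\infty\rho\,\mathcal N\,d\rho\Big)e_z,\qquad\nrm E\lesssim k^{-51}.
\end{equation}

\subsection{The stability estimate}

We write
\[
v=u-U,\qquad\tilde f=f-\varepsilon F,\qquad\tilde g=g-G,\qquad\tilde\omg=r\tilde g,\qquad N(t)^2=k\nrm{v^r}^2+\nrm{v^z}^2 .
\]

\begin{prop}\label{prop:stab}
Let $t_1\le T$ and $t_1<T_d$. If $\nrm{\tilde\omg(t)}_{L^\infty}\le k^{-1/2}$ on $[0,t_1]$, then $N(t)\lesssim k^{-50}$ on $[0,t_1]$.
\end{prop}

\begin{proof}
In $(r,z)$ components, $v\cdot\nb v=\frac12\nb|v|^2+\tilde\omg(-v^z,v^r)$. Subtracting \eqref{Ueq} from \eqref{euler} gives
\begin{equation}\label{veq}
\rd_tv+U\cdot\nb v+v\cdot\nb U+\nb q=B:=-E+\tilde\omg\,(v^z,-v^r),
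\end{equation}
where $q=p-P+\frac12|v|^2$. The field $B$ is compactly supported, and $\nrm B\lesssim k^{-51}+k^{-1/2}N$. The equation also shows that $\nb q\in L^2(\R^d)$, so after subtracting a constant $q$ is the decaying solution of
\[
\Delta q=-2\sum_{i,j}\rd_iU_j\,\rd_jv_i+\nb\cdot B .
\]
Using $\rd_zv^z=-\rd_rv^r-kv^r/r$, we find
\[
\sum_{i,j}\rd_iU_j\,\rd_jv_i=(\rd_rU^r-\rd_zU^z)\rd_rv^r+\rd_rU^z\,\rd_zv^r+\rd_zU^r\,\rd_rv^z+k\Big(\frac{U^r}r-\rd_zU^z\Big)\frac{v^r}r .
\]
Hence $\Delta q=\rd_rA^r+\rd_zA^z+h$, with
\begin{align*}
A^r&=B^r-2(\rd_rU^r-\rd_zU^z)v^r-2(\rd_zU^r)v^z,\qquad A^z=B^z-2(\rd_rU^z)v^r,\\
h&=2(\rd_r^2U^r)v^r+2(\rd_r\rd_zU^r)v^z-2k\Big(\frac{U^r}r-\rd_zU^z\Big)\frac{v^r}r+k\frac{B^r}r .
\end{align*}
These functions have the parities required in Lemma \ref{lem:pressure}. By \eqref{Ubounds} and the compact support of $U$,
\[
|A|+k^{-1}r|h|\lesssim|v^r|+k^{-1}|v^z|+|B| .
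\]
The lemma therefore gives
\begin{equation}\label{qest}
\sqrt k\,\nrm{\rd_rq}+\nrm{\rd_zq}\lesssim N+\sqrt k\,\nrm B .
\end{equation}

Now multiply the two components of \eqref{veq} by $kr^2v^r$ and $r^2v^z$, and integrate. The transport terms contribute $O(N^2)$, because $|\rd_r(r^2U^r)+\rd_z(r^2U^z)|\lesssim r^2$. The terms coming from $v\cdot\nb U$ also contribute $O(N^2)$, because $|\nb U^r|\lesssim k^{-1}$ and $|\nb U^z|\lesssim1$. Together with \eqref{qest}, this yields
\[
\frac d{dt}N^2\lesssim N\big(N+\sqrt k\,\nrm B\big)\lesssim N^2+k^{-100}.
\]

It remains to estimate $N(0)$. The field $B_0=-(\int_r^\infty\tilde\omg(0)\,d\rho)e_z$ has the same curl as $v(0)$, and $\nrm{B_0}\lesssim k^{-51}$ by Lemma \ref{lem:approx}. Thus $v(0)=B_0-\nb q_0$ with $\Delta q_0=\rd_zB_0^z$. Lemma \ref{lem:pressure} gives $\nrm{v(0)}\lesssim k^{-51}$, so $N(0)\lesssim k^{-50}$. Gronwall's inequality completes the proof.
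\end{proof}

\subsection{Proof of convergence}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $k$ be large. By Lemmas \ref{lem:heat} and \ref{lem:approx}, $\nrm{\tilde f(0)}_{C^2}\lesssim k^{-25}$. Suppose that
\begin{equation}\label{boot}
\nrm{\tilde f(t)}_{C^2}\le k^{-4}\qquad\text{on }[0,t_1],
\end{equation}
for some $t_1\le T$ with $t_1<T_d$. We shall improve this bound.

\medskip
\noindent\textbf{Step 1. Support and Lipschitz bound.} By \eqref{BS} and \eqref{boot},
\begin{equation}\label{vsmall}
|v^r|+|v^z|+|\nb v^r|+|\nb v^z|+|v^r/r|\lesssim k^{-3}\qquad\text{in }D_2 .
\end{equation}
Since $U=0$ outside $D_1$, a particle starting in $D_1$ stays within distance $O(k^{-3})$ of $D_1$. So $g$ and $\tilde g$ are supported in $D_2$, and $\nrm{\tilde\omg}_{L^\infty}\lesssim k^{-3}$. Proposition \ref{prop:stab} now gives $\nrm v\le N\lesssim k^{-50}$.

In \eqref{geq}, the velocity has bounded gradient on $D_2$, and the coefficient $(k-1)\rd_zf$ is bounded in $C^1$. Hence $\nrm g_{C^1}\lesssim1$. It follows that $\nrm{\tilde g}_{L^\infty}+\nrm{\nb\tilde g}_{L^\infty}\le\Lambda$, with $\Lambda$ independent of $d$.

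\medskip
\noindent\textbf{Step 2. Interpolation.} Fix $t\le t_1$ and let $\alpha=\nrm{\tilde g(t)}_{L^\infty}$ be attained at $(r_*,z_*)$, with $r_*\ge0$. We may assume $\alpha>0$. Put $\rho=\alpha/(6\Lambda)$. On the disc of radius $\rho$ centered at $(r_*+2\rho,z_*)$ we have $r\ge\rho$ and $|\tilde g|\ge\alpha/2$, and $\tilde g$ has one sign. Let $\chi\ge0$ be a cutoff supported in this disc, equal to $1$ on the concentric disc of half the radius, with $|\nb\chi|\lesssim1/\rho$. Then
\[
\alpha\rho^3\lesssim\Big|\iint\tilde\omg\chi\Big|=\Big|\iint(v^r\rd_z\chi-v^z\rd_r\chi)\Big|\le\nrm v\Big(\iint\frac{|\nb\chi|^2}{r^2}\Big)^{1/2}\lesssim\frac{\nrm v}\rho .
\]
Thus $\alpha^5\lesssim k^{-50}$. Lemma \ref{lem:heat}, applied in $\R^{d+2}$, gives $\nrm{\tilde f(t)}_{C^2}\lesssim\alpha^{1/2}\lesssim k^{-5}$.

\medskip
\noindent\textbf{Step 3. Conclusion.} For large $k$ this improves \eqref{boot}. By continuity, \eqref{boot} holds for all $t\le T$ with $t<T_d$. The vorticity is then bounded on this interval, so $T_d>T$.

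Outside the cylinder in $\R^d$ corresponding to $D_2$, the field $v$ has zero curl and divergence. Its Cartesian components and their derivatives are therefore harmonic there, and they decay. By the maximum principle, \eqref{vsmall} holds in the whole half-plane. Finally, \eqref{UG} and $F_0=-\phi$ show that
\[
rG-\rd_r\phi,\qquad U^z-\phi,\qquad U^r,\qquad kU^r/r+\rd_z\phi
\]
are all $O(1/k)$ in $C^1$. The theorem follows.
\end{proof}

\section{Growth of the vorticity}\label{sec:growth}

From now on $\omg_0$ is anti-parallel and double integrals are over $\Pi$. We write $w(z)=-u^z(0,z)$ and
\[
W=\frac12\int_0^\infty u^r(r,0)^2\,dr,\qquad V=\frac12\int_0^\infty w^2\,dz+k\iint r(\rd_zf)^2 .
\]
The following identities are verified in the Appendix:
\begin{gather}
I'=W-k\iint r\,\rd_rf\,\rd_zf,\qquad Z'=\iint u^z\omg=-V,\label{moments}\\
\iint\omg f=\iint r|\nb f|^2+\frac{k+1}2\int_0^\infty f(0,z)^2dz,\qquad\iint r^2\omg f=\iint r^3|\nb f|^2+(k-1)\iint rf^2,\label{energy}\\
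\iint r^2\omg=(2k-2)\iint rf+\int_0^\infty r^3\rd_zf(r,0)\,dr .\label{second}
\end{gather}
In particular $0\le Z(t)\le Z_0$ and $\int_0^tV\le Z_0$.

\subsection{Estimates based on the Biot--Savart law}

Write $X=(r,z)$ and $\bar X=(\bar r,\bar z)$. Integrating the Newtonian kernel of $\R^{d+2}$ over spheres, and using $|\mathbb S^{k+3}|=2\pi|\mathbb S^{k+1}|/(k+2)$, we get
\begin{gather}
f(X)=\iint\big[K(r,\bar r,z-\bar z)-K(r,\bar r,z+\bar z)\big]\,\omg(\bar X)\,d\bar X,\label{kernel}\\
K(r,\bar r,\zeta)=\frac1{2\pi}\int_0^\pi\frac{(\bar r\sin\theta)^{k+1}}{(r^2+\bar r^2-2r\bar r\cos\theta+\zeta^2)^{(k+2)/2}}\,d\theta .\notag
\end{gather}
The first bound below is a dimension-free estimate of the type used by Feng--\v Sver\'ak \cite{FS}. The second is the key estimate of this section.

\begin{lem}\label{lem:kernel}
In $\Pi$ we have $0\le f\lesssim(\Gamma\nrm\omg_{L^\infty})^{1/2}$. Moreover,
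\begin{equation}\label{key}
k\iint r|\nb f|^2\le k\iint\omg f\le4V .
\end{equation}
\end{lem}

\begin{proof}
The kernel $K$ decreases in $|\zeta|$, so $f\ge0$. The expression in its denominator is at least $\bar r^2\sin^2\theta$, and also at least $(r-\bar r)^2+\zeta^2$. Hence $K(r,\bar r,z-\bar z)\le\frac12|X-\bar X|^{-1}$. Splitting the integral at $|X-\bar X|=(\Gamma/\nrm\omg_{L^\infty})^{1/2}$ gives the upper bound for $f$.

The first inequality in \eqref{key} follows from \eqref{energy}. For the second, set
\[
\mu=\frac k2,\qquad\lambda=\mu+\frac12,\qquad a=\log\frac{\bar r}r,\qquad y=\frac{\zeta^2}{2r\bar r}.
\]
Then
\[
K=\frac{e^{\lambda a}}{\sqrt{r\bar r}}\,Q(\cosh a+y),\qquad Q(s)=\frac{2^{-\mu-1}}{2\pi}\int_0^\pi\frac{\sin^{k+1}\theta}{(s-\cos\theta)^{\mu+1}}\,d\theta ,
\]
and $Q$ is convex on $(1,\infty)$. The prefactor equals $\bar r^\mu r^{-\mu-1}$, and $r\rd_r(\cosh a+y)=-(\sinh a+y)$. Therefore
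\[
(k+1)K+r\rd_rK-(\mu-1)K=\frac{e^{\lambda a}}{\sqrt{r\bar r}}\big[Q-(\sinh a+y)Q'\big].
\]
By \eqref{moments} and \eqref{BS}, $V=\iint\omg\,((k+1)f+r\rd_rf)$. We insert \eqref{kernel}. The resulting integral converges absolutely, since $g$ is bounded and compactly supported and the gradient of the Newtonian kernel is locally integrable. Exchanging $X$ and $\bar X$ changes the sign of $a$ and leaves $y$ unchanged. Symmetrizing, we obtain
\[
V-(\mu-1)\iint\omg f=\iint\!\!\iint\Big[J\Big(a,\frac{(z-\bar z)^2}{2r\bar r}\Big)-J\Big(a,\frac{(z+\bar z)^2}{2r\bar r}\Big)\Big]\frac{\omg(X)\omg(\bar X)}{\sqrt{r\bar r}}\,dX\,d\bar X,
\]
where
\[
J(a,y)=\cosh(\lambda a)\,(Q-yQ')-\sinh(\lambda a)\sinh(a)\,Q'
\]
and $Q$, $Q'$ are evaluated at $\cosh a+y$. Now
\[
\rd_yJ=-\big[y\cosh(\lambda a)+\sinh(\lambda a)\sinh a\big]Q''\le0 .
\]
As $|z-\bar z|\le z+\bar z$, the integrand is nonnegative. Thus $V\ge(\mu-1)\iint\omg f$, and $\mu-1\ge k/4$ because $k\ge4$.
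\end{proof}

\subsection{The monotonicity formula}\label{sec:mono}

\begin{lem}\label{lem:box}
Let $\rho>0$, and let $\eta\ge0$ be a compactly supported Lipschitz function on $[0,\infty)$. Then, with an absolute constant,
\[
\iint_{\{r<\rho\}}\omg\,\eta(z)\lesssim\eta(0)(\rho W)^{1/2}+V^{1/2}\big(\nrm\eta_{L^2}+\rho k^{-1/2}\nrm{\eta'}_{L^2}\big).
\]
\end{lem}

\begin{proof}
Let $\chi(r)$ equal $1$ on $[0,\rho]$, vanish on $[2\rho,\infty)$ and be linear in between. Integrating by parts and using \eqref{BS}, we get
\[
\iint\omg\chi\eta=\int_0^\infty w\eta\,dz+\eta(0)\int_0^\infty u^r(r,0)\chi\,dr+\iint\big((k+1)f+r\rd_rf\big)\chi'\eta+\iint r\rd_zf\,\chi\eta' .
\]
The term $(k+1)f\chi'\eta$ is nonpositive, so we drop it. We apply the Cauchy--Schwarz inequality to the other terms, using $\int w^2\le2V$, the bound \eqref{key}, $\int r(\chi')^2dr\lesssim1$ and $\int r\chi^2dr\lesssim\rho^2$.
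\end{proof}

\begin{prop}\label{prop:mono}
There is an absolute constant $c_1>0$ such that, for all $\rho>0$ and $t<T_d$,
\[
\frac d{dt}(I-3Z)\ge W+V\ge\frac{c_1}\rho\Big(\iint_{[0,\rho]^2}\omg\Big)^2 .
\]
\end{prop}

\begin{proof}
By \eqref{key}, $k\iint r|\rd_rf\,\rd_zf|\le2V$. So \eqref{moments} gives the first inequality. The second is Lemma \ref{lem:box} with $\eta=\chi$, where $\chi$ is the cutoff from its proof.
\end{proof}

We next relate $I$ to the maximum of the vorticity. Let $M=\nrm{\omg(t)}_{L^\infty}$. A particle starting at $(r_0,z_0)\in\Pi$ satisfies
\begin{equation}\label{cauchy}
\omg_0(r_0,z_0)\,\big(r(t)/r_0\big)^k\le M .
\end{equation}
Since $\omg\,drdz$ is transported, \eqref{cauchy} and H\"older's inequality give
\begin{equation}\label{stretch}
I(t)=\iint r(t)\,\omg_0\,dr_0dz_0\le M^{1/k}\iint r_0\,\omg_0^{1-1/k}\,dr_0dz_0\le I_0\Big(\frac M{c_0}\Big)^{1/k}.
\end{equation}

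\subsection{Arrival of circulation at the plane of symmetry}

Let $R_0$ be such that $\omg_0$ vanishes for $r\ge R_0$.

\begin{prop}\label{prop:arrive}
Let $\Lambda\ge1$ and $T,y,h>0$. Suppose that $T_d>T$ and $\nrm{\omg(t)}_{L^\infty}\le\Lambda^k$ on $[0,T]$. Then, for $0<t\le T$,
\[
\iint_{\{r<2\Lambda R_0,\ z<h\}}\omg(t)\ \ge\ \iint_{\{z<y\}}\omg_0-\frac{y^2}{2t}-\frac Ck ,
\]
where $C$ depends only on $\omg_0,\Lambda,T,y$ and $h$.
\end{prop}

\begin{proof}
In this proof constants may depend on the quantities just listed.

\medskip
\noindent\textbf{Step 1. The stream function is small.} By \eqref{cauchy}, a particle which is at radius $r$ at some time in $[0,T]$ has initial vorticity at most $(\Lambda R_0/r)^k$. Hence, on $[0,T]$,
\begin{equation}\label{tail}
\iint_{\{r\ge\sigma\}}r^j\omg\lesssim\sigma^j\Big(\frac{\Lambda R_0}\sigma\Big)^k\qquad(\sigma\ge\Lambda R_0,\ j=0,2).
\end{equation}
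In particular $\iint r^2\omg\lesssim1$. Since $f\ge0$ and $f(r,0)=0$, we have $\rd_zf(r,0)\ge0$. So \eqref{second} gives
\begin{equation}\label{small1}
\iint rf\lesssim k^{-1}.
\end{equation}
Now take $\sigma=2\Lambda^2R_0$. For $r\ge\sigma$ we use \eqref{tail} and the bound $f\lesssim\Lambda^{k/2}$ from Lemma \ref{lem:kernel}. For $r<\sigma$ we use \eqref{key}. This gives $\iint(1+r^2)\omg f\lesssim k^{-1}V+2^{-k}$. By \eqref{energy} and $2r^2\le r+r^3$,
\begin{equation}\label{small2}
k\iint rf^2+\iint r^2|\nb f|^2\lesssim\frac{V+1}k .
\end{equation}

\medskip
\noindent\textbf{Step 2. A moving step.} Let $H$ be smooth and nondecreasing, with $H=0$ on $(-\infty,h/2]$ and $H=1$ on $[h,\infty)$. Put $b=y/t$. For $0\le\tau\le t$ we evaluate $H$ and its derivatives at $z-y+b\tau$. They then vanish for $z\le h/2$. By \eqref{vort},
\[
\frac d{d\tau}\iint H\omg=b\iint H'\omg+\iint H'u^z\omg .
\]
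Integration by parts and \eqref{small1} give
\[
\iint H'\omg=\int_0^\infty H'w\,dz-\iint H'''rf\le\int_0^\infty H'w\,dz+\frac Ck .
\]
By the identity \eqref{A2} and $H'\ge0$,
\[
\iint H'u^z\omg\le-\frac12\int_0^\infty H'w^2dz+\iint H''u^ru^z .
\]
By \eqref{BS} and \eqref{small2}, the last term satisfies
\[
\iint H''u^ru^z=\frac{k+1}2\iint H'''rf^2-\iint H''r^2\rd_rf\,\rd_zf\le C\,\frac{V+1}k .
\]
Since $bw-\frac12w^2\le\frac12b^2$ and $\int_0^\infty H'dz=1$, we conclude that
\[
\frac d{d\tau}\iint H\omg\le\frac{b^2}2+C\,\frac{b+V+1}k .
\]
At $\tau=0$ the test function is at most $\mathbf 1_{\{z>y\}}$, and at $\tau=t$ it is at least $\mathbf 1_{\{z\ge h\}}$. Integrating, and using $bt=y$ and $\int_0^tV\le Z_0$, we get
\[
\iint_{\{z\ge h\}}\omg(t)\le\iint_{\{z>y\}}\omg_0+\frac{y^2}{2t}+\frac Ck .
\]
Subtract this from $\Gamma$. By \eqref{tail}, the circulation in $\{r\ge2\Lambda R_0\}$ is $O(2^{-k})$, and the claim follows.
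\end{proof}

\subsection{Proof of the growth estimates}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $Y=I-3Z+4Z_0$, so that $I+Z_0\le Y\le I+4Z_0$. Take $\rho=4Y/\Gamma$. By Chebyshev's inequality, each of the sets $\{r>\rho\}$ and $\{z>\rho\}$ carries circulation at most $\Gamma/4$. Proposition \ref{prop:mono} then gives $Y'\ge c_1\Gamma^3/(16Y)$. Hence $Y^2\ge c_1\Gamma^3t/8$, and
\[
I(t)\ge(c_1\Gamma^3t/8)^{1/2}-4Z_0 .
\]
The theorem follows from \eqref{stretch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $T_1\in(T_\sharp,T)$. By the definition of $T_\sharp$, there is $y>0$ with
\[
m:=\iint_{\{z<y\}}\omg_0-\frac{y^2}{2T_1}>0 .
\]
If the lifespan does not exceed the time under consideration, then $M_d$ is infinite by the Beale--Kato--Majda criterion. So we may assume that it does.

\medskip
\noindent\textbf{Part (i).} We may suppose that $M_d(T)\le2^k$. Put $\rho=4R_0$, and choose $t\in[T_1,T]$ with $V(t)\le V_0:=Z_0/(T-T_1)$. Given $h,\ell>0$ and $k>\ell/h$, let $\eta$ be the piecewise linear function which vanishes at $0$, equals $1$ on $[\ell/k,h]$ and vanishes on $[2h,\infty)$. Lemma \ref{lem:box} gives
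\[
\iint_{\{r<\rho,\ \ell/k\le z<h\}}\omg(t)\le CV_0^{1/2}\big(h^{1/2}+\rho\ell^{-1/2}+\rho(kh)^{-1/2}\big).
\]
Fix $h$ small and $\ell$ large, independently of $k$, so that the right side is at most $m/2$ for large $k$. Proposition \ref{prop:arrive} with $\Lambda=2$ shows that $\{r<\rho,\ z<h\}$ carries circulation at least $3m/4$ for large $k$. So the rectangle $\{r<\rho,\ z<\ell/k\}$ carries at least $m/4$. Its area is $\rho\ell/k$, and therefore $\nrm{\omg(t)}_{L^\infty}\ge mk/(4\rho\ell)$.

\medskip
\noindent\textbf{Part (ii).} Let $I_0$ and $Z_0$ still denote the moments of $\omg_0$. The datum $\omg_0(r,z/L)$ has moments $LI_0$ and $L^2Z_0$, and has the same $R_0$ and $c_0$. Let $c>0$ be chosen below, and let $\Lambda=cL\ge1$. Suppose that $M_d(LT)\le\Lambda^k$.

We apply Proposition \ref{prop:arrive} with $Ly$ in place of $y$ and with $h=\rho:=2\Lambda R_0$. For large $k$ it gives
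\[
\iint_{[0,\rho]^2}\omg(t)\ge\frac{Lm}2\qquad\text{for }LT_1\le t\le LT .
\]
Integrating Proposition \ref{prop:mono} over $[0,LT]$, we obtain
\[
I(LT)\ge\frac{c_1}\rho\Big(\frac{Lm}2\Big)^2L(T-T_1)-3L^2Z_0=L^2\Big(\frac{c_1m^2(T-T_1)}{8cR_0}-3Z_0\Big).
\]
On the other hand, \eqref{stretch} gives $I(LT)\le LI_0\Lambda c_0^{-1/k}\le2cL^2I_0$ for large $k$. These two bounds are incompatible if $c$ is so small that
\[
\frac{c_1m^2(T-T_1)}{8cR_0}>3Z_0+2cI_0 .
\]
This condition does not involve $L$ or $d$. Hence $M_d(LT)>(cL)^k$ for all large $k$. Decreasing $c$ if necessary, we may use the same constant in (i) and (ii).
\end{proof}

\appendix
\section{Computation of the moment identities}

Substituting $\omg=\rd_ru^z-\rd_zu^r$ and using \eqref{div}, we have
\begin{align}
u^r\omg&=\rd_r(u^ru^z)+\tfrac12\rd_z\big((u^z)^2-(u^r)^2\big)+\frac kr\,u^ru^z,\label{A1}\\
u^z\omg&=\tfrac12\rd_r\big((u^z)^2-(u^r)^2\big)-\rd_z(u^ru^z)-\frac kr\,(u^r)^2 .\label{A2}
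\end{align}
For anti-parallel flows, $u^r=0$ on $\{r=0\}$ and $u^z=f=0$ on $\{z=0\}$. By \eqref{vort}, $I'=\iint u^r\omg$ and $Z'=\iint u^z\omg$. Integrating \eqref{A2} over $\Pi$ gives $Z'=-V$. Integrating \eqref{A1} gives
\[
I'=W-k\iint\rd_zf\,\big((k+1)f+r\rd_rf\big)=W-k\iint r\,\rd_rf\,\rd_zf,
\]
since $\int_0^\infty f\rd_zf\,dz=0$. This proves \eqref{moments}.

Multiplying \eqref{poisson} by $r^{j+1}f$ and integrating over $\Pi$ gives
\[
\iint r^j\omg f=\iint r^{j+1}|\nb f|^2-\frac{k+1-j}2\iint r^j\,\rd_r(f^2).
\]
The cases $j=0$ and $j=2$ are \eqref{energy}. Multiplying \eqref{poisson} by $r^3$ gives
\[
\iint r^2\omg=\big(2(k+2)-6\big)\iint rf+\int_0^\infty r^3\rd_zf(r,0)\,dr,
\]
which is \eqref{second}.

\end{document}
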